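# Constructibility of logarithmic de Rham complexes and Jordan determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Wu proved that lattices of holonomic $\mathscr D$-modules along a normal crossing divisor have constructible logarithmic de Rham complexes. We find all reduced divisors for which this holds: outside a discrete set, they are locally defined by the determinant of a semisimple Jordan algebra. The comparison theorem for large twists of lattices holds exactly when the divisor has this form at every point.

## 1. Introduction

A lattice in a holonomic $\mathscr D$-module is a finitely generated module over the logarithmic differential operators of a divisor which recovers the $\mathscr D$-module away from that divisor. Wu [Wu, Theorem 1.1] extended Kashiwara's constructibility theorem [Kas75] to lattices along normal crossing divisors. In this paper we replace the normal crossing hypothesis by a necessary and sufficient condition.

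### 1.1. Constructibility along arbitrary divisors

Let $X$ be a complex manifold of dimension $n$, let $D$ be a reduced divisor, and let $j\colon U=X\setminus D\to X$ be the inclusion. Write $\mathscr T$ for the sheaf of vector fields preserving the ideal of $D$, and $\mathscr D_{X,D}\subseteq\mathscr D_X$ for the subring generated by $\mathscr O_X$ and $\mathscr T$.

A *lattice* of a holonomic $\mathscr D_X$-module $M$ is a locally finitely generated $\mathscr D_{X,D}$-submodule $N\subseteq M(*D)$ with $N|_U=M|_U$. Its *log de Rham complex* is
$$\mathrm{DR}_{X,D}(N)=\mathscr Hom_{\mathscr O}(\wedge^\bullet\mathscr T,N)[n]\subseteq \mathrm{DR}(M(*D)).$$
For $N=\mathscr O_X$ this is Saito's complex of logarithmic forms [Sai]. If $D$ is free, it is $\Omega^\bullet(\log D)\otimes N[n]$. For normal crossings we thus recover the notions of [Wu].

**Definition 1.1.** A *Jordan determinant* is one of the following polynomials:

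- the coordinate on $\mathbb C$;
- a nondegenerate quadratic form in at least three variables;
- the determinant of a generic square or generic symmetric matrix;
- the Pfaffian of a generic skew-symmetric matrix of even size;
- the Cartan cubic in $27$ variables.

The divisor $D$ is *of Jordan type* at $x$ if, in some coordinates centered at $x$, it is defined by a product of Jordan determinants in pairwise disjoint sets of variables. Some variables may be absent, and the product may be empty.

The polynomials in this list are the determinants of the simple complex Jordan algebras. Normal crossings correspond to the associative algebras $\mathbb C^r$.

**Theorem 1.2.** *For a reduced divisor $D$, the following are equivalent.*

1. *$D$ is of Jordan type outside a closed discrete subset of $X$.*
2. *On every open subset of $X$, the complex $\mathrm{DR}_{X,D}(N)$ is constructible for every lattice $N$ of every holonomic module.*
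3. *On every open subset of $X$, the complex $\mathrm{DR}_{X,D}(N)$ has finite-dimensional cohomology stalks for every lattice $N$ of every regular holonomic module.*

So Wu's theorem extends to generic determinants and Pfaffians, to their products with smooth factors and with each other, and to all hypersurfaces with isolated singularities. On the other hand, it fails for the free arrangement $y_1y_2(y_1+y_2)=0$ in $\mathbb C^3$ (Example 4.4).

### 1.2. Large twists of lattices

For normal crossings, Wu also showed that sufficiently positive or negative twists of a lattice give perverse sheaves. He identified these sheaves when $M$ is regular [Wu, Theorem 1.2]; the positive twists go back to Wu and Zhou [WZ]. This result too has an exact range. Put $M(!D)=\mathbb D((\mathbb DM)(*D))$, where $\mathbb D$ is holonomic duality.

**Theorem 1.3.** *For a reduced divisor $D$, the following are equivalent.*

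1. *$D$ is of Jordan type at every point.*
2. *For every lattice $N$ of a holonomic module $M$ on an open subset of $X$, one has, locally and for all $k\gg0$,*
$$\mathrm{DR}_{X,D}(N(kD))\xrightarrow{\ \sim\ }\mathrm{DR}(M(*D)),\qquad \mathrm{DR}_{X,D}(N(-kD))\simeq \mathrm{DR}(M(!D)).$$
3. *The first assertion of (2) holds whenever $M$ is regular holonomic.*

The complexes in (2) are perverse. For regular $M$ they are $Rj_*\mathrm{DR}(M|_U)$ and $j_!\mathrm{DR}(M|_U)$.

**Corollary 1.4.** *Let $D$ be a free divisor or a hyperplane arrangement. The conditions of Theorem 1.2 hold if and only if $D$ has normal crossings outside a closed discrete set. Those of Theorem 1.3 hold if and only if $D$ has normal crossings.*

Indeed, suppose a Jordan determinant of degree at least two occurs. Then at some nearby point $D$ is singular, with singular locus of codimension at least two in $D$. This is impossible for arrangements, and for free divisors by [Ale].

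### 1.3. Key ideas in the proofs

For sufficiency, we show that the preimage in $T^*X$ of the logarithmic characteristic variety of a lattice is isotropic. For normal crossings and regular $M$, this variety is given by Ginsburg's formula, reproved in [Wu]. That formula fails for irregular $M$, and we use the good formal structures of Kedlaya and Mochizuki instead. The estimate descends to divisors of Jordan type because their logarithmic vector fields generate the logarithmic tangent bundle of a resolution.

For necessity, we look for a meromorphic function $u$ on a transversal slice whose residue along some valuation is nonconstant and is killed by all logarithmic vector fields. If $z$ is a coordinate along the stratum, then $1/(u-z)$ produces a lattice with infinite-dimensional cohomology. If no such $u$ exists, the tangent space of the slice is a multiplicity free representation of a reductive group. Its semi-invariants are products of Jordan determinants, and we recover the equation of $D$ from them.

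### 1.4. Relations to earlier work

Beyond normal crossings, the finiteness results known to us concern $\mathscr O$-coherent coefficients. Calderón-Moreno [Cal] proved perversity of the logarithmic complex for Koszul free divisors, and logarithmic connections are studied in [CN]. Bath and Saito [BS, §1.7] treat rank one twists when the logarithmic stratification is locally finite. Theorem 1.2 shows that neither hypothesis suffices for general lattices.

Koppensteiner's finiteness theorem [Kop] concerns log holonomic modules on log smooth varieties. The recent papers [Wu26] and [DY] handle arbitrary functions through the graph embedding, where the boundary again has normal crossings.

We use several earlier ideas. Induced complexes of $\mathscr D$-modules appear in this setting in [BS]. The $b$-function argument in §2.3 follows Kashiwara [Kas76]. Logarithmic characteristic varieties of good connections are studied in [Xia] and [ES], and linear parts of logarithmic vector fields in [GS]. Section 5 is guided by the criteria for sphericity of Akhiezer [Akh] and Brion [Bri]. Lemma 5.4 is closely related to the classification of multiplicity free spaces (see [Rub]); we prove it directly by a Kantor–Koecher–Tits construction.

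### 1.5. Outline

Section 2 reduces constructibility and comparison to two conditions on characteristic varieties. Section 3 verifies them for divisors of Jordan type. Section 4 constructs the counterexamples, and Section 5 shows that they account for all other divisors.

### 1.6. Convention

We work in the analytic category and shrink neighborhoods without comment. We write $\mathrm{CC}$ for the characteristic cycle. In cochain computations, degrees are degrees of forms.

## 2. Logarithmic $\mathscr D$-modules along arbitrary divisors

### 2.1. Characteristic varieties

Put $T^*(X,D)=\operatorname{Specan}\operatorname{Sym}\mathscr T$. Its fiber at $x$ is dual to $\mathscr T_x/\mathfrak m_x\mathscr T_x$. Restriction of covectors gives a map
$$\rho\colon T^*X\to T^*(X,D).$$

Consider exhaustive filtrations $F_\bullet$ of a $\mathscr D_{X,D}$-module $N$ by coherent $\mathscr O$-modules, bounded below and with $\mathscr TF_k\subseteq F_{k+1}$. Such a filtration is *good* if $\operatorname{gr}N$ is coherent over $\operatorname{Sym}\mathscr T$. We call $N$ *good* if it locally has a good filtration. We then set
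$$\mathrm{Ch}_{\log}(N)=\operatorname{supp}\operatorname{gr}N,\qquad \Lambda(N)=\rho^{-1}\mathrm{Ch}_{\log}(N)\subseteq T^*X.$$

Locally $\operatorname{Sym}\mathscr T$ is a coherent quotient of a polynomial ring over $\mathscr O_X$, so the usual noetherian arguments [Kas03] apply:

- $\mathrm{Ch}_{\log}(N)$ is independent of the filtration, and is unchanged by twisting with a divisor supported on $D$.
- A submodule that is locally a union of coherent $\mathscr O$-submodules is good, as is the quotient. The union of their characteristic varieties is $\mathrm{Ch}_{\log}(N)$.
- Locally finitely generated submodules of $M(*D)$ are good.

Let $f$ be a holomorphic function with zero set contained in $D$. Then $d\log f$ is a section of $T^*(X,D)$, and $fN$ is a submodule of $N$. We call a good module $N$ *$f$-admissible* if

- **(A1)** $\Lambda(N)$ is isotropic;
- **(A2)** $\mathrm{Ch}_{\log}(N/fN)$ contains no point of the form $\rho(\xi)+d\log f$.

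**Lemma 2.1.** *Among good modules, $f$-admissibility passes to submodules, quotients and extensions.*

*Proof.* Only (A2) for a submodule $N'\subseteq N$ needs an argument. The $f$-power torsion of $N/N'$ is good, so it is locally killed by some $f^k$. Hence $N'\cap f^{k+1}N\subseteq fN'$. Thus $N'/fN'$ is a subquotient of $N/f^{k+1}N$, which has the same characteristic variety as $N/fN$. ∎

### 2.2. Log de Rham complexes

Let $N$ be a lattice, and let $N'\subseteq N$ be zero or a lattice. Put
$$T=N/N',\qquad C=\mathrm{DR}_{X,D}(N)/\mathrm{DR}_{X,D}(N').$$
Fix a reduced local equation $f$ of $D$. Let $K_s(C)$ be the complex of right $\mathscr D_X[s]$-modules $C\otimes_{\mathscr O}\mathscr D_X[s]$ with differential
$$\nabla(q\otimes R)=dq\otimes R+\sum_i dx_i\wedge q\otimes\partial_iR+\frac{df}f\wedge q\otimes sR.$$
Write $K_\alpha(C)$ for its specialization at $s=\alpha\in\mathbb C$. Since the terms are induced modules,
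$$K_0(C)\otimes^{\mathbf L}_{\mathscr D_X}\mathscr O_X\simeq C.\tag{2.1}$$
We filter $\mathscr D_X[s]$ by giving $s$ order one.

**Proposition 2.2.**

1. *The cohomology of $K_s(C)$ is coherent over $\mathscr D_X[s]$, with characteristic variety contained in*
$$\{(\xi,\sigma)\in T^*X\times\mathbb C:\ \rho(\xi)+\sigma\, d\log f\in\mathrm{Ch}_{\log}(T)\}.$$
2. *The cohomology of $K_\alpha(C)$ is coherent over $\mathscr D_X$, with characteristic variety contained in $\Lambda(T)$.*
3. *If $\dim\Lambda(T)\le n$, then $C$ is constructible, and $\sum_i(-1)^i\mathrm{CC}(\mathscr H^iK_\alpha(C))$ is independent of $\alpha$.*

*Proof.* By left exactness, $C^p\subseteq\mathscr Hom(\wedge^p\mathscr T,T)$. Choose a good filtration of $T$ and put
$$F_kC^p=C^p\cap\mathscr Hom(\wedge^p\mathscr T,F_{k+p}T).$$
This is an increasing union of coherent subsheaves of a coherent sheaf, so it is coherent.

We have $\operatorname{gr}C^p\subseteq\mathscr Hom(\wedge^p\mathscr T,\operatorname{gr}T)$. For $\delta\in\mathscr T$, the Lie derivative $L_\delta$ acts on $C^p$ and induces multiplication by $\delta$ on $\operatorname{gr}C^p$. Thus $\operatorname{gr}C^p$ is a coherent $\operatorname{Sym}\mathscr T$-submodule.

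Filter $K_s(C)$ by total order. Its graded complex consists of coherent modules and linear maps over $\operatorname{Sym}\mathscr T\otimes\operatorname{gr}\mathscr D_X[s]$. Cartan's formula reads
$$\nabla\iota_\delta+\iota_\delta\nabla=L_\delta\otimes1+1\otimes\Big(\delta+s\frac{\delta f}{f}\Big).$$
The symbols of the right side therefore kill the cohomology of $\operatorname{gr}K_s(C)$. So this cohomology is coherent over $\operatorname{gr}\mathscr D_X[s]$. Since $\mathrm{Ch}_{\log}(T)$ is conic, its support lies in the set in (1).

We now use the spectral sequence of the filtration, as in [Lau]. Its pages are subquotients of the first page with $\mathscr O$-coherent graded pieces, so they are coherent. The increasing sequence of boundaries is locally stationary, so the spectral sequence degenerates at a finite page. This proves (1).

The same argument proves (2), and there the graded complex does not depend on $\alpha$. If $\dim\Lambda(T)\le n$, the cohomology is holonomic, and the alternating sum of the $n$-dimensional cycles is the same on every page. Now (3) follows from (2.1) and Kashiwara's constructibility theorem. ∎

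### 2.3. Comparison for admissible lattices

**Proposition 2.3.** *Let $f$ be a reduced local equation of $D$. If a lattice $N$ of $M$ is $f$-admissible, then both assertions of Theorem 1.3(2) hold for $N$.*

*Proof.* Abbreviate $K_s(\mathrm{DR}_{X,D}(N))$ to $K_s(N)$. Multiplication by $f^k$ identifies $K_{s+k}(N)$ with $K_s(f^kN)$.

Apply Proposition 2.2 with $N'=fN$. By (A2), the cohomology of $K_s(C)$ has characteristic variety in $\Lambda(N)\times\{0\}$. It is therefore coherent over $\mathscr D_X$, and it is holonomic by (A1). An endomorphism of a holonomic module locally has a minimal polynomial, so some nonzero $b(s)$ kills this cohomology.

Consequently there is $k_0$ such that
$$K_0(f^{k+1}N)\to K_0(f^kN)\quad\text{is a quasi-isomorphism for }|k|\ge k_0.\tag{2.2}$$
The union of these complexes is $K_0(M(*D))$, the standard resolution of $\omega_X\otimes M(*D)$. With (2.1), this gives the first assertion.

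For the same reason, $K_s(N)\to K_s(M(*D))$ becomes a quasi-isomorphism over $\mathbb C(s)$. The target has cohomology only in top degree. Let $\mathscr H$ be the top cohomology of $K_s(N)$. By coherence, a nonzero polynomial locally kills all other cohomology sheaves and the $\mathbb C[s]$-torsion of $\mathscr H$. After enlarging $k_0$, the only cohomology of $K_0(f^kN)$ for $k\ge k_0$ is therefore $\mathscr H/(s-k)\mathscr H$.

By (2.2), these are all one right module $\omega_X\otimes M'$. The map $M'\to M(*D)$ is an isomorphism on $U$, so $M'(*D)=M(*D)$. Proposition 2.2(3), with $N'=0$ and $\alpha=\pm k$, gives $\mathrm{CC}(M')=\mathrm{CC}(M(*D))$.

Locally $\mathscr H$ is generated by finitely many classes $q_i\otimes1$. Hence, for every $k\ge k_0$, the module $\omega_X\otimes M'$ is generated by the classes
$$f^kq_i\otimes1=(f^{k_0}q_i\otimes1)f^{k-k_0}.$$
It follows that $M'$ has no nonzero quotient supported on $D$. So the canonical map $M(!D)=M'(!D)\to M'$ is onto.

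Finally, $\mathrm{CC}(M(!D))=\mathrm{CC}(M(*D))$. Indeed, the kernel and cokernel of $M(!D)\to M(*D)$ are those of an endomorphism of the unipotent nearby cycles. The surjection $M(!D)\to M'$ is therefore an isomorphism. ∎

## 3. Characteristic varieties of lattices

This section proves the following statement.

**Theorem 3.1.** *Suppose that $D$ is of Jordan type at $x$, with local equation $f$. Then every lattice of a holonomic module is $f$-admissible near $x$.*

We use [Kas76, Proposition 4.9] in the following form:

**(I)** If $g\colon Z\to Y$ is a proper map of manifolds and $\Lambda\subseteq T^*Z$ is closed, conic, analytic and isotropic, then the covectors on $Y$ having a pull-back in $\Lambda$ form an isotropic set.

### 3.1. Good connections

Let $\mathcal E$ be a meromorphic connection on a manifold $Z$ with poles along a normal crossing divisor $E_Z$. At $z\in Z$, let $\widehat{\mathscr O}$ be obtained from the completed local ring by adjoining suitable roots $x_1,\dots,x_r$ of the equations of the branches of $E_Z$. If $\mathcal E$ has a *good formal structure*, then
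$$\widehat{\mathscr O}\otimes\mathcal E=\bigoplus_\varphi e^\varphi R_\varphi.$$
Here $R_\varphi$ is regular, so it is the localization of a finite $\widehat{\mathscr O}$-submodule $R_\varphi^0$ stable under logarithmic vector fields. Each $\varphi$ is either zero or a unit times $x^{-m}$ with $0\ne m\in\mathbb N^r$.

Every meromorphic connection acquires a good formal structure everywhere after a proper modification that is an isomorphism off the poles. This is the theorem of Kedlaya and Mochizuki [Ked, Moc]; the global analytic version is in [Ked].

**Lemma 3.2.** *If $\mathcal E$ has a good formal structure, then every lattice $\mathcal P$ of $\mathcal E$ is $f$-admissible, for every $f$ with zero set in $E_Z$.*

*Proof.* The image of $\rho$ at $z$ consists of the logarithmic covectors whose residues all vanish. We prove two statements about the fibers at $z$:

(a) $\mathrm{Ch}_{\log}(\mathcal P)$ contains no nonzero covector whose residues all vanish.

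(b) $\mathrm{Ch}_{\log}(\mathcal P/f\mathcal P)$ contains no covector with the same residues as $d\log f$.

By (a), $\Lambda(\mathcal P)$ lies in the union of the conormal bundles of the strata of $E_Z$, which gives (A1). Statement (b) is (A2), and for it we may assume $f(z)=0$.

The faithfully flat extension to $\widehat{\mathscr O}$ does not change these fibers, apart from rescaling the residues. Enlarging the $R^0_\varphi$, we have $\widehat{\mathscr O}\otimes\mathcal P\subseteq\bigoplus N_\varphi$, where $N_\varphi$ is generated by $e^\varphi R_\varphi^0$ under logarithmic operators. The proof of Lemma 2.1 works over this noetherian ring of operators. So it suffices to treat each $N_\varphi$.

If $\varphi=0$, the characteristic variety lies in the zero section, and (a) and (b) hold.

Otherwise $d\log\varphi$ is a nowhere vanishing logarithmic form with residues $-m_i$. The logarithmic fields killing $\varphi$ preserve $e^\varphi R^0_\varphi$. The fiber of the characteristic variety therefore lies in $\mathbb C\,d\log\varphi$. This proves (a). It also proves (b) if some $x_i$ with $m_i=0$ divides $f$.

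In the remaining case $f$ divides a power of $x^m$. Applying a logarithmic field with $\delta\varphi=\varphi$ gives $x^{-m}e^\varphi R^0_\varphi\subseteq N_\varphi$. Hence $x^mN_\varphi=N_\varphi$, and $N_\varphi/fN_\varphi=0$. ∎

### 3.2. Normal crossings

**Proposition 3.3.** *Let $E\subset Y$ have normal crossings, let $M$ be holonomic, and let $f$ have zero set in $E$. Then every locally finitely generated $\mathscr D_{Y,E}$-submodule of $M(*E)$ is $f$-admissible.*

*Proof.* We may assume $M=M(*E)$. We work locally, by induction on the dimension $d$ of $W=\operatorname{supp}M$, using the standard reduction of [DK, §7.3].

No component of $W$ lies in $E$. Choose a hypersurface $H\supseteq E$ with $\dim(W\cap H)<d$, such that $W\setminus H$ is smooth of pure dimension $d$ and $M|_{Y\setminus H}$ is the direct image of a flat bundle on it. Resolve the singularities of $W$ and apply the theorem recalled in §3.1. We obtain a proper map $g\colon Z\to Y$, with $E_Z=g^{-1}H$ a normal crossing divisor, such that
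$$M(*H)\simeq g_+\mathcal E$$
and $\mathcal E$ has a good formal structure.

The kernel of $M\to M(*H)$ is localized along $E$ and has smaller support dimension. By induction and Lemma 2.1, it remains to treat finitely generated submodules of $g_+\mathcal E$.

For a $\mathscr D_{Z,E_Z}$-module $\mathcal P$, put
$$G(\mathcal P)=\omega_Y^{-1}\otimes R^dg_*\big(\Omega_Z^\bullet(\log E_Z)\otimes\mathcal P\otimes g^*\mathscr D_{Y,E}\big).$$
Then $G(\mathcal E)=g_+\mathcal E$. If $\mathcal P$ has a global good filtration, filter the complex in parentheses by total order. Up to signs and a line bundle, its graded complex is the Koszul complex for the pull-back of $\operatorname{gr}\mathcal P$ along
$$g^*\colon Z\times_YT^*(Y,E)\to T^*(Z,E_Z).$$
Grauert's theorem and the spectral sequence of the filtration show that $G(\mathcal P)$ is good, and that
$$\mathrm{Ch}_{\log}G(\mathcal P)\subseteq\{\eta:\ g^*\eta\in\mathrm{Ch}_{\log}\mathcal P\text{ at some point of }Z\}.\tag{3.1}$$
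This is the usual direct image estimate [Kas76]; compare [WZ, §3].

By [Mal], $\mathcal E$ has a lattice $\mathcal P$ generated by a global coherent subsheaf. Since $g$ is proper, $G(\mathcal E)=\varinjlim G(\mathcal P(kE_Z))$. After twisting $\mathcal P$, our submodule lies locally in the image of $G(\mathcal P)$. So it suffices to show that $G(\mathcal P)$ is $f$-admissible.

Condition (A1) follows from Lemma 3.2, (3.1) and (I). Put $h=f\circ g$. The image of $G(h\mathcal P)\to G(\mathcal P)$ is $fG(\mathcal P)$, so
$$G(\mathcal P)/fG(\mathcal P)\subseteq G(\mathcal P/h\mathcal P).$$
The pull-back of $\rho(\xi)+d\log f$ is $\rho(g^*\xi)+d\log h$. Now (3.1) and Lemma 3.2 give (A2). ∎

### 3.3. Divisors of Jordan type

For a single determinant, the resolution in the next lemma is a line bundle over a complete symmetric variety [DP].

**Lemma 3.4.** *Let $X$ be a vector space, and let $D$ be defined by a product of Jordan determinants in disjoint variables. There is a log resolution $\pi\colon(Y,E)\to(X,D)$, an isomorphism over $U$, such that local sections of $\mathscr T$ lift to logarithmic vector fields on $Y$, and these lifts generate $\mathscr T_Y(-\log E)$.*

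*Proof.* First consider one determinant $p$ of degree $d$ on its space $V$. Let $\mathfrak l$ be the Lie algebra of linear fields preserving $\mathbb Cp$. Its orbits are the loci $O_0=\{0\},O_1,\dots,O_d$ of fixed rank, and $p$ has multiplicity $d-k$ along $O_k$. Blow up the strict transforms of $\overline{O}_0,\dots,\overline O_{d-2}$ in this order. We show by induction on $d$ that this gives a log resolution on which $\mathfrak l$ generates the logarithmic tangent bundle. The case $d=1$ is clear.

Let $e\in O_k$ be an idempotent, with $0<k<d$. The Peirce decomposition [FK, Chapter IV] gives a complement $V_0$ to $\mathfrak le$ on which $p(e+\cdot)$ is a Jordan determinant of degree $d-k$. The corresponding Lie algebra for $V_0$ is induced by elements of $\mathfrak l$ that kill $e$ and preserve $V_0$. For matrices, including the octonionic $3\times3$ matrices, $V_0$ is the complementary diagonal block; for a quadric it is a line.

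Thus near $e$ the pair, together with its rank loci, is the product of $O_k$ and the smaller pair. By induction the claim holds over $V\setminus\{0\}$.

Since the origin is blown up first, $Y$ is the total space of a line bundle over $\pi^{-1}(V\setminus\{0\})/\mathbb C^*$. The divisor $E$ is the union of the zero section and the preimage of a normal crossing divisor. With fiber coordinate $t$, a $\mathbb C^*$-invariant field has the form $a\,t\partial_t+\theta$, where $a$ and $\theta$ are independent of $t$. So generation for $t\neq0$ implies generation for $t=0$.

In general, take the product of these resolutions and of the unused factor. The flow of a local section of $\mathscr T$ preserves each component of $D$ and its multiplicity loci. It therefore lifts through all the blow-ups and preserves $E$. ∎

*Proof of Theorem 3.1.* Use the resolution of Lemma 3.4. Let $\overline N\subseteq(\pi^*M)(*E)$ be the lattice generated by the pull-backs of local generators of $N$. It has a global good filtration, and $N\subseteq\pi_*\overline N$.

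Since $\pi^*\mathscr T\to\mathscr T_Y(-\log E)$ is onto, $\operatorname{gr}\overline N$ is coherent over $\pi^*\operatorname{Sym}\mathscr T$. For the filtration $\pi_*F_k\overline N$ we have $\operatorname{gr}\pi_*\overline N\subseteq\pi_*\operatorname{gr}\overline N$. By Grauert's theorem, $\pi_*\overline N$ is good, and each point of its characteristic variety is the restriction to $\mathscr T$ of some $\eta\in\mathrm{Ch}_{\log}(\overline N)$. The same holds for $\pi_*(\overline N/f\overline N)$, which contains $\pi_*\overline N/f\pi_*\overline N$.

If $\eta$ restricts to $\rho(\xi)+\sigma\,d\log f$, the same surjectivity forces
$$\eta=\rho(\pi^*\xi)+\sigma\,d\log(f\circ\pi).$$
Proposition 3.3 and (I) now show that $\pi_*\overline N$ is $f$-admissible. So is $N$, by Lemma 2.1. ∎

## 4. First integrals and counterexamples

### 4.1. Obstructed points

Let $(Y,E)$ be a germ at $0$ of a manifold with a reduced divisor. Write $(\mathscr O,\mathfrak m)$ for its local ring, $\mathbb K$ for the fraction field, and $\mathfrak g$ for the module of germs of logarithmic vector fields.

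**Definition 4.1.** A *first integral* of $(Y,E)$ is a pair $(v,u)$ of the following kind. The valuation $v\colon\mathbb K^\times\to\mathbb Z$ is nonnegative on $\mathscr O$ and positive on $\mathfrak m$, the element $u$ lies in $\mathbb K$, and
$$v(\delta h)\ge v(h),\qquad v(\delta u)>0,\qquad v(u-c)=0$$
for all $\delta\in\mathfrak g$, $h\in\mathbb K$ and $c\in\mathbb C$.

A point $x\in X$ is *obstructed* if $(X,D)\simeq(Y\times S,E\times S)$ near $x=(0,0)$, where $S$ is smooth and $(Y,E)$ has a first integral.

For a first integral, write $(B,\mathfrak p)$ for the valuation ring and $\kappa$ for its residue field. The residue $\bar u\in\kappa$ is transcendental over $\mathbb C$. The first inequality shows that all elements of $\mathfrak g$ vanish at $0$; in particular $0\in E$.

Let $\Sigma\subseteq X$ be the analytic set where all logarithmic vector fields vanish. At an obstructed point $x$, we have $\dim S>0$ exactly when $x\notin\Sigma$. We use coordinates $y_i$ on $Y$ and $z_i$ on $S$. Then $\mathscr T_x$ is generated by $\mathfrak g$ and the $\partial_{z_i}$.

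If $m$ is a meromorphic function, then $\mathscr D_Xm$ is regular holonomic, being a submodule of a localization of $\mathscr O_X$. The module $\mathscr D_{X,D}m$ is a lattice of it.

### 4.2. Failure of constructibility

**Proposition 4.2.** *Suppose that $\dim_x\Sigma>0$, or that $x\notin\Sigma$ is obstructed. Then some lattice of a regular holonomic module near $x$ has a log de Rham complex with infinite-dimensional cohomology at $x$.*

*Proof.* It suffices to find lattices $N'\subseteq N$ such that the quotient complex $C$ of §2.2 has infinite-dimensional cohomology at $x$.

In the first case, let $N=\mathscr O_X$ and let $N'$ be the ideal of $\Sigma$. Since $\mathscr TN\subseteq N'$, we have $H^0(C_x)=\mathscr O_{\Sigma,x}$.

In the second case put
$$m=\frac1{u-z_1},\qquad N=\mathscr D_{X,D}m.$$
Let $N'$ be generated by the $y_im$ and by the $\delta m$, where $\delta$ runs through a finite set of generators of $\mathfrak g$. This is a lattice, because the $y_i$ have no common zero on $U$.

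Expand in the variables $z$. Then $m\in B[[z]]$, and $\mathscr D_{X,D,x}$ preserves both $B[[z]]$ and $\mathfrak p[[z]]$. Since $y_i\in\mathfrak p$ and $\delta m=-(\delta u)m^2$, we have $N'_x\subseteq\mathfrak p[[z]]$.

For $h\in\mathbb C\{z_1\}$, the form $hm\,dz_1$ is a cocycle of $C_x$, because $h\,dm\wedge dz_1$ takes values in $N'$. Suppose it is a coboundary. Modulo $N'_x$, every element of $N_x$ is $Rm$ with $R\in\mathscr O_{S,0}[\partial_{z_1}]$. Evaluating on $\partial_{z_1}$ gives $(h-\partial_{z_1}R)m\in N'_x$ for some such $R$. Hence
$$(h-\partial_{z_1}R)\frac1{\bar u-z_1}=0\quad\text{in }\kappa[[z]].$$

As $\bar u$ is transcendental over $\mathbb C$, it is transcendental over the subring $\mathbb C[[z]]$. So the $z_1$-derivatives of $1/(\bar u-z_1)$ are linearly independent over $\mathscr O_{S,0}$. Thus $h=\partial_{z_1}R$ as operators, and comparing orders gives $h=0$. We have embedded $\mathbb C\{z_1\}$ in $H^1(C_x)$. ∎

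### 4.3. Failure of comparison

**Proposition 4.3.** *If $x$ is obstructed, there are lattices $N'\subseteq N$ of a regular holonomic module near $x$ such that, for every $k\in\mathbb Z$, the map*
$$\mathrm{DR}_{X,D}(N'(kD))_x\to\mathrm{DR}_{X,D}(N(kD))_x$$
*fails to be a quasi-isomorphism.*

*Proof.* Let $f$ be a reduced equation of $E$, and put $\chi(\delta)=(\delta f/f)(0)$ for $\delta\in\mathfrak g$. For $R\in\mathscr D_{X,D,x}$, let $\widehat R\in\mathbb C[s]$ be the value at $x$ of $f^{-s}R(f^s)$. Since $\delta$ vanishes at $x$, we have $\widehat{\delta R}=\chi(\delta)s\widehat R$.

Fix an integer $\ell>v(f)$. With an indeterminate $\tau$, put
$$t=\frac f{(u-\tau)^\ell},\qquad m_\tau=\frac1{1-t}.$$

*Claim.* For $c\in\mathbb C$ outside a countable set, $Rm_c=0$ implies $\widehat R=0$.

Neither $m_c$ nor $f$ depends on $z$. We may therefore discard the terms of $R$ ending in a $\partial_{z_i}$, set $z=0$, and assume that $S$ is a point. Let $F_k$ be the finite $\mathscr O$-module spanned by products of at most $k$ elements of $\mathfrak g$.

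After clearing a fixed denominator, $R\mapsto Rm_\tau$ is an $\mathscr O[\tau]$-linear map $F_k[\tau]\to\mathscr O[\tau]$. Its cokernel has finitely many associated primes. So $\tau-c$ is a nonzerodivisor on the cokernel for all but finitely many $c$. For those $c$, every $R\in F_k$ killing $m_c$ is the value at $c$ of an operator $\sum\tau^iR_i$ killing $m_\tau$. It remains to show that each $\widehat R_i$ is zero.

Put $\varepsilon=v(f)/\ell\in(0,1)$, and extend $v$ to $\mathbb K(\tau)$ by
$$v\Big(\sum h_i(u-\tau)^i\Big)=\min_i\big(v(h_i)+i\varepsilon\big).$$
Extend $\delta\in\mathfrak g$ by $\delta\tau=0$. Since $v(\delta u)\ge1>\varepsilon$, the field $\delta$ does not decrease $v$, so it acts on the residue field. There $\bar\tau=\bar u$, the element $\bar t$ is transcendental over $\kappa$, and $\delta\bar t=\chi(\delta)\bar t$. Hence
$$\sum_i\bar u^i\,\widehat R_i(\bar t\partial_{\bar t})\,\frac1{1-\bar t}=0.$$
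The order of the pole at $\bar t=1$ shows that $\sum\bar u^i\widehat R_i=0$. Since $\bar u$ is transcendental, the claim follows.

Fix such a $c$, and put $m=m_c$ and $N=\mathscr D_{X,D}m$. Let $N'=Jm$, where the left ideal $J$ is generated by the $y_i$ and by generators of $\ker\chi$. Logarithmic fields preserve the ideal $(y_i)$, so $\widehat R=0$ for $R\in J_x$. We exhibit a nonzero class in the quotient of the two complexes.

If $\chi=0$, then $f^{-k}m$ is a $0$-cocycle. It is nonzero by the claim.

If $\chi\neq0$, consider $f^{-k}m\,df/f$. It is a cocycle, because
$$\frac{\delta_1f}f\delta_2-\frac{\delta_2f}f\delta_1\in\ker\chi\qquad(\delta_1,\delta_2\in\mathfrak g).$$
Suppose it is the coboundary of $f^{-k}Rm$. Evaluate on a field $\delta$ with $\chi(\delta)=1$ and apply the claim. This gives $1=(s-k)\widehat R$ in $\mathbb C[s]$, which is impossible. ∎

**Example 4.4.** For $E=\{y_1y_2(y_1+y_2)=0\}\subset\mathbb C^2$, the module $\mathfrak g$ is generated by $y_1\partial_1+y_2\partial_2$ and $y_1^2\partial_1-y_2^2\partial_2$. The order at the origin and $u=y_2/y_1$ form a first integral. So comparison fails for $E\subset\mathbb C^2$. Constructibility fails for $E\times\mathbb C\subset\mathbb C^3$, for a lattice of the module generated by $y_1/(y_2-zy_1)$.

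## 5. Divisors without first integrals

**Theorem 5.1.** *If some neighborhood of $x$ contains no obstructed point, then $D$ is of Jordan type at $x$.*

### 5.1. Multiplicity free actions

Let $(Y,E)$ be a germ such that all elements of $\mathfrak g$ vanish at $0$, and put $V=T_0Y$.

**Lemma 5.2.** *There are a connected reductive group $L\subseteq GL(V)$, a decomposition $V=\bigoplus V_i$ into simple $L$-modules, and positive integer weights $w_i$ for the coordinates on $V_i$, with the following properties.*

1. *Identify $Y$ with $(V,0)$ by any map tangent to the identity. Every $\delta\in\mathfrak g$ is $\delta_0+\delta_+$, where $\delta_0\in\operatorname{Lie}L$ and all terms of $\delta_+$ have positive weight.*
2. *After a formal change of coordinates, $E$ has a formal equation that is an $L$-semi-invariant.*

*Proof.* Let $f$ be an equation of $E$. Let $A_k$ be the algebraic group of automorphisms of $\mathscr O/\mathfrak m^{k+1}$ preserving the ideal generated by $f$. The images of $A_l$ in $A_k$ stabilize, as $l$ grows, to a group $G_k$. For $k\ge1$ the map $G_{k+1}\to G_k$ is onto with unipotent kernel. The linear part of every $\delta\in\mathfrak g$ lies in $\operatorname{Lie}G_1$.

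Let $L$ be a Levi subgroup of the identity component of $G_1$. Split a composition series of $V^*$ for this component as $V_1^*\oplus\dots\oplus V_r^*$ under $L$. Order the summands so that the Lie algebra of the unipotent radical maps $V_i^*$ into $\bigoplus_{l>i}V_l^*$. Put $w_i=r+i$. Every quadratic monomial then has larger weight than every coordinate, and (1) follows.

By the Levi decomposition, $L$ lifts compatibly to all the $G_k$. It therefore acts on the completion of $\mathscr O$ and preserves $(f)$. By complete reducibility this action is linear in suitable formal coordinates. The lowest homogeneous part of $f$ is a semi-invariant. The component of $f$ with the same character lies in the closed $L$-stable ideal $(f)$ and has the same order as $f$. So it generates $(f)$, which proves (2). ∎

A representation $V$ is *multiplicity free* if no simple module occurs twice in $\mathbb C[V]$.

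**Lemma 5.3.** *If $(Y,E)$ has no first integral, then $V$ is multiplicity free for $L\times\mathbb C^*$, where $\mathbb C^*$ acts with the weights $w_i$.*

*Proof.* Let $\mathbb C[V]_{k,\lambda}$ be the $L$-isotypic part of highest weight $\lambda$ in weighted degree $k$. Let $\operatorname{ht}\lambda\geq0$ be the sum of the pairings of $\lambda$ with the positive coroots. Choose $c$ bounding $\operatorname{ht}$ on the constituents of $V$ and $V^*$. Then $\operatorname{ht}\lambda\le ck$ whenever $\mathbb C[V]_{k,\lambda}\neq0$.

Fix an integer $\ell>c(2+\max w_i)$. Give $\mathbb C[V]_{k,\lambda}$ the value $\ell k-\operatorname{ht}\lambda$, and let $v(h)$ be the least value of a nonzero component of a power series $h$. The product of two pieces lies in the sum of their Cartan piece and of pieces of larger value. The associated graded ring is Popov's contraction of $\mathbb C[V]$, and the contraction of a domain is a domain [Pop]. Thus $v$ is a valuation, and it is positive on $\mathfrak m$.

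The field $\delta_0$ preserves each piece. For a coordinate $y$ of weight $w$ we have
$$v(\partial_yh)\ge v(h)-\ell w-c,\qquad v(\delta_+y)\ge(\ell-c)(w+1).$$
Hence $\delta_+$ strictly increases $v$, and $\delta$ does not decrease it. Both statements pass to $\mathbb K$.

Suppose that $a,b\in\mathbb C[V]_{k,\lambda}$ are linearly independent highest weight vectors, and put $u=a/b$. Then $v(u-c')=0$ for every $c'\in\mathbb C$. Let $W_\lambda$ be the simple module with highest weight vector $e$. The vectors $a$ and $b$ define two embeddings of $W_\lambda$, whose product sends
$$\delta_0e\otimes e-e\otimes\delta_0e\in\wedge^2W_\lambda$$
to $b\,\delta_0a-a\,\delta_0b$. All constituents of $\wedge^2W_\lambda$ have height less than $2\operatorname{ht}\lambda$. So $v(\delta_0u)>0$, and $(v,u)$ is a first integral. This contradicts the hypothesis. ∎

### 5.2. Semi-invariants

**Lemma 5.4.** *Let $V=\bigoplus V_i$ be multiplicity free for a connected reductive group $G$ containing the scalars on each simple summand $V_i$. Then nonproportional irreducible semi-invariants involve disjoint sets of summands. Each is a Jordan determinant on the sum of the summands that it involves.*

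*Proof.* Suppose that nonproportional irreducible semi-invariants $p_1$ and $p_2$ both involve $V_i$. The maps $a\mapsto p_2\partial_ap_1$ and $a\mapsto p_1\partial_ap_2$ embed the same twist of $V_i$ in $\mathbb C[V]$, so they are proportional. Then $p_1$ divides a nonzero $\partial_ap_1$, which is absurd.

Now let $p$ be an irreducible semi-invariant of degree $d$. We may assume that its degree $d_i$ in each $V_i$ is positive. Take orthonormal coordinates for a Hermitian form invariant under a maximal compact subgroup. Then $p^*(\xi)=\overline{p(\bar\xi)}$ is a semi-invariant on $V^*$ with the inverse character. Consider the equivariant maps
$$\gamma=d\log p\colon\{p\ne0\}\to V^*,\qquad \gamma^*=d\log p^*\colon\{p^*\ne0\}\to V.$$
The ring $\mathbb C[V][1/p]$ is multiplicity free. Therefore:

(∗) Every equivariant regular map $\{p\neq0\}\to\operatorname{Sym}^kV$ is a homogeneous polynomial of degree $k$.

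*Step 1: $\gamma$ and $\gamma^*$ are mutually inverse.* Let $e$ maximize $|p|$ on the sphere $\|e\|^2=d$. Lagrange multipliers and Euler's formula give
$$\gamma(e)=\bar e,\qquad\gamma^*(\bar e)=e,\qquad\|e_i\|^2=d_i>0.$$
By (∗), $p\cdot(p^*\circ\gamma)$ is the constant $|p(e)|^2\ne0$. So $\gamma^*\gamma$ is regular on $\{p\ne0\}$. By (∗) again it is linear, hence scalar on each $V_i$. It fixes $e$, so it is the identity. By symmetry $\gamma\gamma^*$ is the identity too.

*Step 2: a graded Lie algebra.* Let $\mathfrak s$ be the Lie algebra of polynomial vector fields $\theta$ on $V$ for which $\gamma_*\theta$ is polynomial. It contains the fields of $\operatorname{Lie}G$. Since $\gamma$ has degree $-1$, the map $\gamma_*$ reverses the grading of vector fields. Hence
$$\mathfrak s=\mathfrak s_{-1}\oplus\mathfrak s_0\oplus\mathfrak s_1.$$
A constant field $\xi$ on $V^*$ corresponds to $y\mapsto\Theta(y)\xi$, where
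$$\Theta(y)=\operatorname{Hess}(\log p^*)(\gamma(y))\in\operatorname{Sym}^2V.$$
By (∗), $\Theta$ is a quadratic polynomial, so these fields lie in $\mathfrak s_1$. By symmetry $\mathfrak s_{-1}$ consists of all constant fields.

*Step 3: $\mathfrak s$ is semisimple.* Every ideal is graded, since $\mathfrak s$ contains the Euler field. By differentiation, a nonzero ideal meets $\mathfrak s_{-1}=V$, and so it contains some $V_i$.

Suppose that this ideal is abelian. Then for $a\in V_i$ and $\xi\in V^*$,
$$0=[\partial_a,[\partial_a,\Theta\xi]]=2\Theta(a)\xi.$$
By equivariance under the scalars on the summands, the $\operatorname{Sym}^2V_i$-component of $\Theta(y)$ depends only on the $V_i$-component of $y$. It therefore vanishes identically. But by Euler's formula its value on $(\gamma(y)_i,\gamma(y)_i)$ is $-d_i\neq0$. So $\mathfrak s$ has no nonzero abelian ideal.

*Step 4: identification of $p$.* The Jacobian determinant of $\gamma$ is a unit on $\{p\ne0\}$ of nonzero degree. So it is a constant times $p^k$, with $k\neq0$. For $\theta\in\mathfrak s_0$ we get
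$$k\,\theta(\log p)=\operatorname{div}(\gamma_*\theta)-\operatorname{div}\theta\in\mathbb C.$$
Thus $p$ is a semi-invariant of $\mathfrak s_0$.

We use the classification of simple Lie algebras graded in degrees $-1,0,1$ (see [MRS]). Their degree $-1$ parts are the spaces of rectangular, symmetric and skew-symmetric matrices, the quadratic spaces, and the exceptional spaces of dimensions $16$ and $27$. Each has an open orbit. For nonsquare matrices, skew-symmetric matrices of odd size and the $16$-dimensional exceptional space, all semi-invariants are constant. In the other cases they are the scalar multiples of powers of a Jordan determinant.

So $p$ is a product of such powers, one for each simple ideal of $\mathfrak s$. It is irreducible, and by Step 1 no nonzero constant field kills it. Hence $\mathfrak s$ is simple and $p$ is a Jordan determinant on $V$. ∎

### 5.3. Binomials

**Lemma 5.5.** *Split a set of variables as $(y',y'')$. Let $P(y')$ and $Q(y'')$ be nonconstant monomials in Jordan determinants in disjoint variables, involving all of $y'$ and $y''$ respectively. Let $\Phi$ be a reduced product of one or more binomials $P-cQ$, with $c\ne0$, and possibly of some of the determinants dividing $PQ$. Then either $\{\Phi=0\}$ is of Jordan type at $0$, or every neighborhood of $0$ contains an obstructed point.*

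*Proof.* We use the following criterion. Suppose that a factor $g$ of $\Phi$ is weighted homogeneous for positive integer weights. Suppose that no nonzero field of negative weight is tangent to $\{g=0\}$, and that all tangent fields of weight zero kill some nonconstant rational function $u$ of weight zero. Then the weighted order and $u$ form a first integral of $\{\Phi=0\}$ at $0$. Indeed, the homogeneous parts of any logarithmic field of $\Phi$ are tangent to $\{g=0\}$.

The partial derivatives of $P$ are linearly independent, and so are those of $Q$. After rescaling and interchanging, we may assume that $P-Q$ divides $\Phi$ and that $a=\deg P\le b=\deg Q$.

*Case 1: $a\ge2$ and $b\ge3$.* Give $y'$ weight $b$ and $y''$ weight $a$. Take $g=P-Q$ and $u=P/Q$. Let $\delta$ be a homogeneous tangent field of weight at most zero. Subtracting a multiple of the Euler field, which kills $u$, we may assume $\delta P=\delta Q$.

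This polynomial has weight at most $ab$ and lies in $(y')^{a-1}\cap(y'')^{b-1}$. Every monomial of that ideal has weight at least $2ab-a-b>ab$. So $\delta P=\delta Q=0$, and $\delta u=0$.

If $\delta$ has negative weight, its $\partial_{y'}$-coefficients do not involve $y'$, and its $\partial_{y''}$-coefficients are constant. Linear independence of the partial derivatives gives $\delta=0$. The criterion applies.

*Case 2: $a=1$.* Write $P=y_1$. Then $\Phi$ is a product of some factors of $Q$ and of the polynomials $y_1-cQ$, with $c$ in a nonempty finite set $I\subset\mathbb C$ that may contain $0$. If $|I|=1$, take $y_1-cQ$ as a coordinate; the divisor is then of Jordan type.

If $b=1$, the divisor is a union of lines in a plane. At most two lines have normal crossings. For three or more, the only tangent fields of weight at most zero are multiples of the Euler field, and the criterion applies with $u=P/Q$.

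Suppose that $b\ge2$ and $|I|\ge2$. After replacing $y_1$ by a multiple of some $y_1-cQ$, the polynomial $g=y_1(y_1-Q)$ divides $\Phi$. Give $y_1$ weight $b$ and $y''$ weight $1$. A homogeneous tangent field $\delta$ of weight at most zero satisfies
$$\delta y_1=\alpha y_1,\qquad\delta(y_1-Q)=\beta(y_1-Q)$$
with constants $\alpha,\beta$. Since $b\geq2$, the polynomial $\delta Q$ does not involve $y_1$. So $\alpha=\beta$ and $\delta(y_1/Q)=0$. In negative weight, $\delta$ is a constant field in $y''$ killing $Q$, and so it is zero. The criterion applies.

*Case 3: $a=b=2$.* The quadratic form $q=P-Q$ is nondegenerate. If $\Phi$ is a multiple of $q$ by a constant, the divisor is of Jordan type.

Suppose that $\{\Phi=0\}$ contains the zero set of another member $q'$ of the pencil spanned by $P$ and $Q$. Take $g=\Phi$, with all weights equal to one. No nonzero constant field is tangent. Modulo the Euler field, a linear tangent field satisfies $\delta q=0$ and $\delta q'=\beta q'$. The operator $A$ representing $q'$ with respect to $q$ then satisfies $[\delta,A]=\pm\beta A$. Since $A$ is diagonalizable and nonzero, taking traces of its powers gives $\beta=0$. The criterion applies with $u=q'/q$.

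Otherwise, up to symmetry, $P=y_1y_2$, the factor $y_1$ divides $\Phi$, and $q$ is the only binomial factor. Near a point with $y_1=0$, $y''=0$ and $y_2\ne0$, use $\tilde y=y_1y_2$ as a coordinate in place of $y_1$. The divisor becomes the product of the $y_2$-line with a divisor containing $\tilde y(\tilde y-Q)=0$. By Case 2, this point is obstructed. ∎

### 5.4. Proofs of the main results

*Proof of Theorem 5.1.* We may assume $x\in D$. By Saito's triviality lemma [Sai, (3.5)], we can write $(X,D)=(Y\times S,E\times S)$ near $x$, where all logarithmic fields of $(Y,E)$ vanish at $0$. By hypothesis $(Y,E)$ has no first integral.

Take $L$ and $V$ from Lemma 5.2. By Lemma 5.3, $V$ is multiplicity free for $L\times\mathbb C^*$. It is therefore multiplicity free for the group $G$ generated by $L$ and the scalars on the $V_i$. By Lemma 5.4, the irreducible $G$-semi-invariants $p_1,\dots,p_r$ are Jordan determinants in disjoint variables.

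Let $f$ be the formal semi-invariant equation of $E$. Each of its multihomogeneous parts is a $G$-semi-invariant, hence a scalar times a monomial $p^\alpha$. These monomials all have the same $L$-character. So their exponents differ by elements of
$$\Gamma=\{\beta\in\mathbb Z^r:\ p^\beta\text{ is }L\text{-invariant}\}.$$
Weighted degree is injective on $\Gamma$, by multiplicity freeness for $L\times\mathbb C^*$. So $\Gamma$ has rank at most one. Thus either $f$ is a monomial in the $p_i$, or
$$f=p^\alpha h(p^\beta),\qquad h\in\mathbb C[[t]],\quad h(0)\neq0,$$
where $p^\beta$ has positive weighted degree.

If $\beta\ge0$ or $h$ is constant, then $f$ is a unit times a monomial. Otherwise $h$ is a nonconstant polynomial, because $f$ has no negative exponents. Write $p^\beta=Q/P$ with coprime nonconstant monomials $P$ and $Q$. Factoring $h$ shows that $f$ is a monomial times a product of binomials $P-cQ$.

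In every case the ideal of $E$ is formally equivalent to that of a polynomial of the stated form. Apply Artin approximation [Art] to the equation for the coordinate change and the unit. The equivalence can then be taken analytic, and the polynomial is reduced.

A reduced monomial in the $p_i$ defines a divisor of Jordan type. In the remaining case the polynomial is $\Phi(y',y'')\Psi(y''')$. Here $\Phi$ is as in Lemma 5.5, and $\Psi$ is a reduced product of Jordan determinants in the other variables. If $\{\Phi=0\}$ had obstructed points in every neighborhood of $0$, choosing $y'''$ small with $\Psi(y''')\ne0$ would give obstructed points of $D$ arbitrarily near $x$. So $\{\Phi=0\}$ is of Jordan type at $0$, and $D$ is of Jordan type at $x$. ∎

*Proof of Theorem 1.2.* Assume (1), and let $N$ be a lattice. By Theorem 3.1, the analytic set $\Lambda(N)$ is isotropic away from the cotangent fibers over a discrete set. These fibers have dimension $n$, so $\dim\Lambda(N)\le n$. Proposition 2.2(3) gives (2), and (2) clearly implies (3).

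Assume (3). By Proposition 4.2, $\Sigma$ is discrete and no point of $X\setminus\Sigma$ is obstructed. Theorem 5.1 gives (1). ∎

*Proof of Theorem 1.3.* Theorem 3.1 and Proposition 2.3 show that (1) implies (2), and (2) clearly implies (3). Under (3), Proposition 4.3 shows that no point is obstructed. Theorem 5.1 gives (1). ∎
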